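\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Special polynomials of Picard's solution to Painlev\'e $VI$\\ and Rosengren's positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\maketitle

\begin{abstract}
We study Rosengren's three-colour polynomials $p_n(\zeta)$, which play for one of Picard's algebraic solutions to the Painlev\'e $VI$ equation the role that Umemura's polynomials play for Umemura's solution. Rosengren conjectured that their coefficients are positive and unimodal. We prove this for all but finitely many $n$, in the stronger form of strict log-concavity. The main step is an explicit zero-free region, valid for every $n$. We also obtain an asymptotic formula for the coefficients.
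\end{abstract}

\section{Introduction}

Consider an algebraic solution to the sixth Painlev\'e equation
\begin{align}
\frac{d^2q}{dt^2}={}&\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-t}\Big)\Big(\frac{dq}{dt}\Big)^2
-\Big(\frac1t+\frac1{t-1}+\frac1{q-t}\Big)\frac{dq}{dt}\notag\\
&+\frac{q(q-1)(q-t)}{t^2(t-1)^2}\Big(\alpha+\frac{\beta t}{q^2}+\frac{\gamma(t-1)}{(q-1)^2}+\frac{\delta t(t-1)}{(q-t)^2}\Big).\label{pvi}
\end{align}
The $\tau$--functions of its B\"acklund transforms give rise to special polynomials. For Umemura's solution \cite{U}, a formula conjectured by Noumi, Okada, Okamoto and Umemura, and proved by Kirillov and Taneda \cite{KT}, expands these polynomials with coefficients that are dimensions of representations of $GL(n)$; see also \cite{N}. One would like to know whether other algebraic solutions share this positivity.

A much studied test case is one of Picard's solutions. Its special polynomials occur in the supersymmetric eight-vertex model \cite{BM,MB,Z} and in the three-colour model with domain wall boundary conditions \cite{R1}, and they appear to have positive coefficients. For the three-colour polynomials $p_n$ this was conjectured by Rosengren in \cite{R1}. Their known determinant formulas involve cancellations. For a related family, Hietala \cite{H} proved positivity after a shift of the variable. For $p_n$ itself we know of no result beyond computations for small $n$.

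Our main result, Theorem 1, proves Rosengren's conjecture for all sufficiently large $n$, together with strict log-concavity. Its main ingredient is Theorem 2, which holds for every $n$ and keeps the zeros of $p_n$ away from the positive axis. We prove Theorem 2 by attaching to each zero a Heun equation with finite projective monodromy (Lemma 4). A second determinant formula for $p_n$, given in Section 3, supplies the growth estimates.

We have not computed the threshold in Theorem 1, so finitely many cases of the conjecture remain open. The positivity conjectures of \cite{BM,MB} concern other polynomials, in another variable, and are not treated here.

Throughout, $C$ and $c$ denote positive constants independent of $n$.

\section{Painlev\'e $VI$}

This section contains the known results that we use. They are due to Rosengren \cite{R1,R2,R3}.

\subsection{Picard's solution}
For $(\alpha,\beta,\gamma,\delta)=(0,0,0,\frac12)$, equation (\ref{pvi}) has the algebraic solution
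\[
q=\frac{\zeta(\zeta+2)}{2\zeta+1},\qquad t=t(\zeta)=\frac{\zeta(\zeta+2)^3}{(2\zeta+1)^3}.
\]
Note that
\begin{equation}\label{tz}
t(1/\zeta)=\frac1{t(\zeta)},\qquad 1-t=\frac{(1-\zeta)^3(1+\zeta)}{(2\zeta+1)^3},\qquad
t'=\frac{2(\zeta+2)^2(\zeta-1)^2}{(2\zeta+1)^4}.
\end{equation}
The points $\zeta=0,\pm1,-2,-\frac12,\infty$ are the \emph{cusps}. A \emph{cusp factor} is a nonzero rational number times a product of integer powers of $\zeta$, $\zeta\pm1$, $\zeta+2$ and $2\zeta+1$. We put
\[
z=\frac{\zeta}{(\zeta+2)(2\zeta+1)},\qquad \xi=\frac1z=5+2\zeta+\frac2\zeta,\qquad \eta=\frac{\zeta}{2\zeta+1}.
\]

\subsection{$\tau$--functions}
Let
\[
G(x,y)=xy(x+y)-z(x^2+y^2)-(1+z)xy+z(x+y),
\]
and, with $\Delta$ the Vandermonde product,
\begin{equation}\label{T}
T(x_1,\dots,x_N,y_1,\dots,y_N)=\frac{\prod_{i,j}G(x_i,y_j)}{\Delta(x)\Delta(y)}\det_{1\le i,j\le N}\frac1{G(x_i,y_j)}.
\end{equation}
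This is a symmetric polynomial in all $2N$ variables. Up to a cusp factor it is the polynomial $T$ of \cite{R3}, with the variables divided by $2\zeta+1$. Its specializations give a lattice of functions $t^{(k_0,k_1,k_2,k_3)}$, which are, up to elementary factors, the $\tau$--functions of the B\"acklund transforms of Picard's solution.

\subsection{Three-colour polynomials}
The three-colour polynomials correspond to $t^{(n+1,n,0,-1)}$. Let $d_n=n(n+1)/2$, and let $A_n=\prod_{j=0}^{n-1}(3j+1)!/(n+j)!$ be the number of alternating sign matrices.

\begin{Proposition}[Rosengren \cite{R1,R2}]
Up to a cusp factor, the three-colour polynomial $p_n(\zeta)$ equals
\[
T(\underbrace{1,\dots,1}_{n+1},\underbrace{z,\dots,z}_{n},\eta).
\]
It has rational coefficients, degree $d_n$ and leading coefficient $2^{-[(n+2)/2]}\binom{2n+2}{n+1}$. It does not vanish at any finite cusp, and
\[
p_n(0)=1,\qquad p_n(1)=2^{[(n+1)^2/4]}A_{n+1}.
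\]
\end{Proposition}

We write $p_n(\zeta)=\sum_jc_{n,j}\zeta^j$ and $\tilde p_n(\zeta)=\zeta^{d_n}p_n(1/\zeta)$. The partition function of the three-colour model with domain wall boundary conditions is expressed in \cite{R1} through $p_n$ and $\tilde p_n$.

\begin{Conjecture}[Rosengren \cite{R1}]
The coefficients $c_{n,0},\dots,c_{n,d_n}$ are positive and form a unimodal sequence.
\end{Conjecture}

\section{Determinantal expressions}

The polynomial $G$ comes from the cubic map
\[
\rho(x)=\frac{x^2(x-1)}{x-z},\qquad \rho(x)-\rho(y)=\frac{(x-y)\,G(x,y)}{(x-z)(y-z)}.
\]
If $\zeta$ is not a cusp, $\rho$ has four simple critical points $0$, $\infty$, $\eta$ and $\eta'=1/(\zeta+2)$. The critical values $\rho(\eta)$ and $\rho(\eta')$ satisfy
\begin{equation}\label{crit}
\rho(\eta)\rho(\eta')=z,\qquad \rho(\eta)/\rho(\eta')=t(\zeta).
\end{equation}

\begin{Lemma}
Suppose that $p_n(\zeta)=0$. Then there are polynomials $A,B$ of degree at most $n$, not both zero, such that $\Phi(x)=A(\rho(x))+xB(\rho(x))$ vanishes to order at least $n+1$ at $x=1$, is regular at $x=z$, and vanishes at $x=\eta$.
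\end{Lemma}

{\bf Proof.} We use the Cauchy-type identity \cite{O}
\[
\det_{1\le i,j\le N}\frac{x_i-y_j}{\rho_i-\rho'_j}=\pm\frac{\det M}{\prod_{i,j}(\rho_i-\rho'_j)}.
\]
Here $M$ has a row $(1,\rho,\dots,\rho^{N-1},x,x\rho,\dots,x\rho^{N-1})$ for each of the $2N$ pairs $(x,\rho)=(x_i,\rho_i)$ and $(y_j,\rho'_j)$. Take $N=n+1$, $\rho_i=\rho(x_i)$ and $\rho_j'=\rho(y_j)$. The identity shows that $\pm T$ is the alternant of the $2n+2$ polynomials
\[
x^a(x-z)^n\rho(x)^i,\qquad a=0,1,\quad 0\le i\le n,
\]
divided by the Vandermonde product of all the variables. So if $T$ vanishes at the configuration of Proposition 1, a nontrivial combination $(x-z)^n\Phi$ of these polynomials vanishes there, with multiplicities.\qed

The map $\rho$ satisfies $\rho(z/x)=z/\rho(x)$. To exploit this symmetry, put
\[
w(x)=-\frac{(x-1)(x-z)}{(1-z)x},\qquad R_\xi(w)=\frac1w+(3+\xi)w+(1-\xi)w^2,
\]
\[
h_\xi(w,w')=\frac{ww'\,(R_\xi(w)-R_\xi(w'))}{w'-w}=1-ww'\big(3+\xi+(1-\xi)(w+w')\big).
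\]
Up to the signs of the variables, $h_\xi$ is the polynomial used by Zinn-Justin \cite{Z}. We have $w(z/x)=w(x)$, $w(\eta)=\frac12$, and
\begin{gather}
\rho(x)+z/\rho(x)={\rm const}-z(1-z)R_\xi(w(x)),\label{fold}\\
G(x,y)\,G(x,z/y)=z^2(1-z)^2x^2\,h_\xi(w(x),w(y)).\label{GG}
\end{gather}
For (\ref{fold}), compare the principal parts at $x=1$ and $x=\infty$ and use the symmetry. Subtracting (\ref{fold}) at $y$ from (\ref{fold}) at $x$ gives (\ref{GG}).

Since $x+z/x=1+z-(1-z)w(x)$, every Laurent polynomial in $x$ can be written as $\Phi_0(w)+x\Phi_1(w)$. By (\ref{GG}) there are therefore a cusp factor $\chi$ and polynomials $N_{ab}\in\mathbb Z[\zeta,w,w']$ such that
\begin{equation}\label{K}
\frac1{G(x,y)}=\chi\sum_{a,b=0}^1x^ay^bK_{ab}(w(x),w(y)),\qquad K_{ab}=\frac{N_{ab}}{h_\xi}.
\end{equation}

Let $\LL_m$ be the following list of $m$ linear functionals on pairs $(\Phi_0,\Phi_1)$ of power series:
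\begin{description}
\item[(i)] the coefficients of $w^i$ in $\Phi_0$ and in $\Phi_1$, for $0\le i<[m/2]$;
\item[(ii)] if $m$ is odd, the coefficient of $w^{[m/2]}$ in $\Phi_0+\Phi_1$.
\end{description}
The exponents of $w$ occurring in $\LL_m$ add up to $[(m-1)^2/4]$. Define a determinant $\DD_n$ of order $n+1$ from $K_{ab}(w,w')$ as follows. Its rows are given by $\LL_{n+1}$, acting on $(a,w)$. Its columns are given by $\LL_n$ and the functional $(2\zeta+1)\Phi_0(\frac12)+\zeta\Phi_1(\frac12)$, acting on $(b,w')$.

\begin{Lemma}
We have $\DD_n=\kappa_n\,\zeta^{-e_n}u_n(\zeta)\,p_n(\zeta)$, where
\[
e_n=n^2/4+O(n),\qquad |\kappa_n|\ge2^{e_n-Cn},
\]
and $u_n$ is a product of $O(n)$ factors taken from $1\pm\zeta$, $1+\zeta/2$, $1+2\zeta$.
\end{Lemma}

{\bf Proof.} In (\ref{T}) take $N=n+1$. Let the $x_i$ tend alternately to $1$ and $z$, starting with $1$. Do the same with $y_1,\dots,y_n$, and put $y_{n+1}=\eta$. The rows and the first $n$ columns become Taylor coefficients at $1$ and at $z$.

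These two points are the zeros of $w(x)$. The Taylor coefficients of order less than $k$ at both of them determine $\Phi_0+x\Phi_1$ modulo $w^k$, and so do the functionals $\LL_{2k}$. The two systems are related by a matrix that is invertible over $\mathbb Q[z,z^{-1},(1-z)^{-1}]$, so its determinant is a cusp factor. Modulo $\LL_{2k}$, the next Taylor coefficient at $1$ is the last functional of $\LL_{2k+1}$, up to sign.

The prefactors in (\ref{T}) are also cusp factors, because $G(1,y)=(1-z)y^2$ and $G(z,y)=z^2(1-z)$, and because $1-z$, $1-\eta$, $\eta-z$ are cusp factors. By (\ref{K}) and Proposition 1, $\DD_n$ is $p_n$ times a cusp factor.

The coefficient of $w^i$ in $1/h_\xi$ has degree at most $i$ in $\xi$. Hence $2^{Cn}\DD_n$ is, for a suitable integer $C$, an integer combination of monomials $\zeta^a\xi^l$ with $0\le a\le Cn$ and $0\le l\le n^2/4$. In particular $\DD_n$ is a Laurent polynomial in $\zeta$, with exponents between $-n^2/4$ and $n^2/4+Cn$.

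Since $p_n$ does not vanish at the cusps, $\DD_n$ has the stated form with some polynomial $u_n$. Since $\deg p_n\ge n^2/2$, comparison of exponents gives $\deg u_n=O(n)$ and $e_n=n^2/4+O(n)$.

Finally, $\kappa_n$ is the coefficient of $\zeta^{-e_n}$ in $\DD_n$. In each $\zeta^a(2/\zeta+5+2\zeta)^l$ this coefficient is divisible by $2^{e_n}$. So $2^{Cn}\kappa_n$ is a nonzero multiple of $2^{e_n}$.\qed

\begin{Lemma}
Let $\zeta$ lie in a compact subset of $\mathbb C\setminus\{0\}$. Let $\psi$ be holomorphic on the closed unit disc, with $\psi(0)=0$, $\psi'(0)\ne0$ and $|\psi|\le C_0$. Suppose that $|h_\xi(\psi(\omega),\psi(\omega'))|\ge\mu>0$ for $|\omega|,|\omega'|\le1$. Then
\[
|\DD_n|\le(Cn/\mu)^{Cn}\,|\psi'(0)|^{-n(n-1)/2},
\]
where $C$ depends only on $C_0$ and the compact set.
\end{Lemma}

{\bf Proof.} Substitute $w=\psi(\omega)$ and $w'=\psi(\omega')$, and take coefficients in $\omega$ and $\omega'$ instead. This acts triangularly on $\LL_{n+1}$ and on $\LL_n$. It multiplies the determinant by $\psi'(0)$ to the power $[n^2/4]+[(n-1)^2/4]=n(n-1)/2$.

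By Cauchy's estimates, the new entries in the first $n$ columns are at most $C/\mu$. The function $1/h_\xi(\psi(\omega),\frac12)$ is bounded on a fixed small disc, so the entries in the last column are at most $C^n$. Now expand the determinant.\qed

\section{Main result}

\begin{Theorem}
There is an $n_0$ such that, for all $n\ge n_0$,
\[
c_{n,j}>0\quad(0\le j\le d_n),\qquad c_{n,j}^2>c_{n,j-1}\,c_{n,j+1}\quad(0<j<d_n).
\]
In particular, Conjecture 1 holds for all $n\ge n_0$.
\end{Theorem}

The proof rests on a theorem about the zeros of $p_n$. By (\ref{tz}), the only critical values of $t(\zeta)$ are $0,1,\infty$. So $t(\zeta)$ has an inverse branch $Z$ on the unit disc with $Z(0)=0$. Put
\[
\UU=Z(\{|t|<1\}),\qquad \VV=\{0\}\cup\{Z(e^{-L}):\ L\ne0,\ |\arg L|<\pi/12\}.
\]
Let $\UU^{-1}$ and $\VV^{-1}$ be their images under $\zeta\mapsto1/\zeta$. The set $\VV$ is a connected open neighbourhood of $[0,1)$. Since $-\log t(\zeta)\sim\frac2{27}(1-\zeta)^3$ as $\zeta\to1$, the union $\VV\cup\VV^{-1}$ contains, near $\zeta=1$, a punctured double sector around the real axis.

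\begin{Theorem}
{\rm(i)} For every $n\ge1$, the polynomial $p_n$ has no zeros in $\VV\cup\VV^{-1}$.

{\rm(ii)} There is a $c>0$ such that, for every $n\ge1$, the polynomial $p_n$ has no zeros in the disc $|\zeta-1|\le cn^{-1/3}$.
\end{Theorem}

Denote the critical values $\rho(\eta),\rho(\eta')$ by $\rho_1,\rho_2$, in either order. Choose $L$ with $e^L=\rho_2/\rho_1$, and use the variable $\phi=\log(\rho/\rho_1)$. Put
\[
W(\phi)=(e^{-\phi}-1)(1-e^{\phi-L}),
\]
\[
V(\phi)=\frac{(n+1)(n+2)}4\,(e^{-\phi}-1)\Big(1-\frac n{n+2}\,e^{\phi-L}\Big).
\]
Let $x_1,x_2,x_3$ be the roots of $\rho(x)=\rho$. Call a function \emph{pure} at a point $\phi_*$ if it is holomorphic there, or is $(\phi-\phi_*)^{1/2}$ times a holomorphic function.

\begin{Lemma}
Suppose that $p_n(\zeta)=0$. Then, for some constant $E$, the equation
\begin{equation}\label{heun}
\sqrt W\frac d{d\phi}\Big(\sqrt W\frac{dy}{d\phi}\Big)=(V+E)\,y
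\end{equation}
has nonzero solutions $y_1,y_2,y_3$, attached to the roots $x_1,x_2,x_3$, with $y_1+y_2+y_3=0$ and the following properties.
\begin{description}
\item[(a)] If $x_i\to1$ as $\rho\to0$, then $y_i=O(\rho^{(n+2)/2})$.
\item[(b)] Let $\{i,j,k\}=\{1,2,3\}$, and let $x_j,x_k$ be the roots that meet over $\rho_1$ (or over $\rho_2$). Then $y_i$ and $y_j-y_k$ are pure there, and one of them vanishes there.
\end{description}
\end{Lemma}

{\bf Proof.} By Proposition 1, $\zeta$ is not a cusp. Take $\Phi$ from Lemma 1, and put $Y_i=(x_j-x_k)\Phi(x_i)$ for each cyclic permutation $(i,j,k)$ of $(1,2,3)$. Then $Y_1+Y_2+Y_3=0$. The monodromy group $S_3$ permutes the $Y_i$, multiplying them by the sign of the permutation. This representation is irreducible of dimension two, so the $Y_i$ span a two-dimensional space.

At a critical value, let $x_1$ be the unramified root. Then $Y_1$ changes sign under the local monodromy and $Y_2-Y_3$ is invariant. Lemma 1 gives the following lower bounds for their orders. At infinity the order is taken in $1/\rho$.
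\[
\begin{array}{c|cccc}
\rho&0&\infty&\rho(\eta)&\rho(\eta')\\ \hline
Y_1&n+\frac32&-\frac12&\frac12&\frac12\\[1mm]
Y_2-Y_3&0&-n-1&1&0
\end{array}
\]
The square of the Wronskian of these two functions is a nonzero rational function of $\rho$. By the table, the Wronskian has order at least $n+\frac12$, $\frac12$, $-\frac12$ at the three finite points, and is $O(\rho^{n+1/2})$ at infinity. Hence all the bounds are attained, and the Wronskian has no other zeros. So the $Y_i$ satisfy a second order Fuchsian equation with exactly four singular points.

Put $y_i=\rho^{-(n+1)/2}(\rho-\rho(\eta))^{-1/2}Y_i$. The exponents become $(-\frac{n+1}2,\frac{n+2}2)$ at $0$, $(-\frac n2,\frac{n+1}2)$ at $\infty$, and $(0,\frac12)$ at $\rho_1$ and $\rho_2$. The general Fuchsian equation with these exponents is (\ref{heun}). Properties (a) and (b) can be read off from the table.\qed

We apply Green's transform to (\ref{heun}), following Hille \cite{Hi}. Along a path $\phi(s)$ put $\nu=\sqrt W/\dot\phi$. Multiplying (\ref{heun}) by $\bar y/\nu$ and integrating, we get
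\begin{equation}\label{green}
\int\Big(\nu\,|\dot y|^2+\frac{V+E}{\nu}\,|y|^2\Big)ds=\Big[\sqrt W\,\frac{dy}{d\phi}\,\bar y\Big].
\end{equation}
The boundary term vanishes at a zero of $W$ where $y$ is pure. It also vanishes at $\phi=-\infty$ for the solution in (a). We may sum (\ref{green}) over $y_1,y_2,y_3$, which replaces $y$ by the vector $\mathbf y=(y_1,y_2,y_3)$. The boundary term for $\mathbf y$ vanishes at both $\phi=0$ and $\phi=L$. Indeed, $y_i$, $y_j+y_k=-y_i$ and $y_j-y_k$ are pure by (b), and they are the components of $\mathbf y$ in an orthogonal basis.

\medskip
{\bf Proof of Theorem 2(i).} Let $\zeta\in\UU\cup\UU^{-1}$, $\zeta\ne0,\infty$. Order the critical values so that $|\rho_1|<|\rho_2|$. Let $x_1$ be the root equal to $1$ at $\rho=0$. We claim that
\begin{equation}\label{mono}
\mbox{$x_1$, continued along the segment $[0,\rho_1]$, is unramified at $\rho_1$.}
\end{equation}
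For $\zeta>0$, both $\eta$ and $\eta'$ lie in $(z,1)$. On this interval $\rho(x)$ rises from $-\infty$ to a local maximum, falls to a local minimum, and rises to $0$. The maximum is $\rho_1$, and $x_1$ stays on the last rising branch, so (\ref{mono}) holds. It persists on the connected sets $\UU\setminus\{0\}$ and $\UU^{-1}\setminus\{\infty\}$, because $\rho_2$ never meets the segment.

Now suppose that $\zeta\in\VV\cup\VV^{-1}$ and $p_n(\zeta)=0$. By (\ref{crit}) we may choose $L$ with $|\arg L|<\varepsilon:=\pi/12$. We use the inequality
\begin{equation}\label{sector}
|\arg(1-\lambda e^{-v})|\le|\arg v|\qquad(\Re v>0,\ 0\le\lambda\le1).
\end{equation}
For $\lambda=1$ it follows from the maximum principle in the quadrant $0<\arg v<\pi/2$. The general case follows by convexity of the sector.

First apply (\ref{green}) to $y_1$ on the ray $\phi=-s$, $s\ge0$. By (a), (b) and (\ref{mono}), there are no boundary terms. Hence
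\[
-E\int\frac{|y_1|^2}{\sqrt W}\,ds=\int\Big(\sqrt W\,|\dot y_1|^2+\frac V{\sqrt W}\,|y_1|^2\Big)ds.
\]
By (\ref{sector}), $|\arg W|\le\varepsilon$ and $|\arg V|\le\varepsilon$ on this ray. Therefore $E\neq0$ and $|\arg(-E)|\le2\varepsilon$.

Next apply (\ref{green}) to $\mathbf y$ on the segment $\phi=sL$, $0\le s\le1$. This gives
\[
\int_0^1\Big(\sqrt{-W}\,|\dot{\mathbf y}|^2+L^2\,\frac{-V-E}{\sqrt{-W}}\,|\mathbf y|^2\Big)ds=0.
\]
Here $-W=(1-e^{-sL})(1-e^{-(1-s)L})$, and $-V$ factors in the same way. By (\ref{sector}), both have arguments at most $2\varepsilon$ in modulus. So the integrand has argument at most $5\varepsilon<\pi/2$ in modulus, which is a contradiction.\qed

{\bf Proof of Theorem 2(ii).} Suppose that $p_n(\zeta)=0$ and $|\zeta-1|\le cn^{-1/3}$. Then $\zeta\ne1$, and we may choose $L$ with $0<n|L|\le Cc^3$. We shall fix a large absolute constant $U$ first, and then take $c$ small.

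Substitute $\phi=\frac L2(1-\cosh u)$, where $|\Re u|\le2U$. Since $(d\phi/du)^2=\phi(\phi-L)$, equation (\ref{heun}) becomes
\[
\sqrt g\,\frac d{du}\Big(\sqrt g\,\frac{dy}{du}\Big)=(V+E)y,\qquad g=\frac W{\phi(\phi-L)}.
\]
In this strip $g=1+O_U(|L|)$ and $V=O_U(n|L|)$.

The roots $x_i$ are single-valued functions of $u$ in the strip. The reflection of $u$ in the point $\pi ik$ permutes them by a transposition $\pi_k$. At $\zeta=1$ the two critical points merge into a triple point of $\rho$. So for $\zeta$ near $1$ the transpositions $\pi_0$ and $\pi_1$ generate a transitive group, and hence are distinct. Thus $\pi_0$, $\pi_1$ and $\pi_2=\pi_1\pi_0\pi_1$ are the three transpositions of $S_3$.

Apply (\ref{green}) to $\mathbf y$ on $u=is$, $0\le s\le\pi$. We obtain
\[
E=E_0\big(1+O(|L|)\big)+O(n|L|),\qquad E_0=\int_0^\pi|\dot{\mathbf y}|^2ds\Big/\int_0^\pi|\mathbf y|^2ds.
\]
By (b), the two end values of $\mathbf y$ lie on lines in the plane $y_1+y_2+y_3=0$, each of the form $y_i=0$ or $y_j=y_k$. These lines are distinct, because $\pi_0\ne\pi_1$. There are only finitely many such pairs of lines, so the Poincar\'e inequality gives $E_0\ge c_0$ with an absolute constant $c_0>0$. For small $c$, therefore, $|E|\ge c_0/2$ and $\arg E$ is as small as we wish.

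Choose $u_0$ with $\phi(u_0)=-e^U|L|$, $\Re u_0>0$ and $|\Im u_0|\le\pi$. Then $\Re u_0=U+O(1)$. Let $x_1$ be the root that tends to $1$ as $\phi$ runs from $\phi(u_0)$ to $-\infty$ along the real axis. Choose $k\in\{0,1,2\}$ such that $\pi_k$ fixes $x_1$. Then $y_1$ is pure at $u=\pi ik$.

Apply (\ref{green}) to $y_1$ along the straight segment from $u=\pi ik$ to $u_0$, followed by the real ray from $\phi(u_0)$ to $-\infty$. There are no boundary terms.
\begin{itemize}
\item On the segment, $\nu=\sqrt g/\dot u$ and $\arg\dot u=O(1/U)$. Also $V$ is small compared with $E$.
\item On the ray $\phi=-s$ we have $\arg(s+L)=O(e^{-U})$. By (\ref{sector}), the same bound holds for $\arg W$ and $\arg V$. Here $\nu$ is the square root of $W$ near the positive axis, and this branch agrees with the one on the segment.
\end{itemize}
For $U$ large and $c$ small, both $\nu$ and $V+E$ thus have argument less than $\pi/8$ in modulus along the whole path. This contradicts (\ref{green}).\qed

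We turn to the size of $p_n$. For $r\ge1$ put
\[
\Gamma(r)=\frac{(3+\sqrt r)^6}{256(1+\sqrt r)^2}\quad(r\le9),\qquad \Gamma(r)=\frac{r^3}{(r-1)^2}\quad(r\ge9).
\]
This function is strictly increasing. Its two branches have the same value at $r=9$, and the same logarithmic derivative $\frac1{12}$. Define
\[
F(\zeta)=\frac14\log\frac{\zeta\,\xi^3}{2(\xi-1)^2}=\frac14\log\frac{(1+\zeta/2)^3(1+2\zeta)^3}{(1+\zeta)^4},
\]
\[
\MM(\zeta)=\frac14\log\frac{|\zeta|\,\Gamma(1+|\xi-1|)}2.
\]
Since $\xi-1=2(1+\zeta)^2/\zeta$, we have
\begin{equation}\label{strict}
\MM(re^{i\theta})<\MM(r)=F(r)\qquad(r>0,\ 0<|\theta|\le\pi).
\end{equation}
For $\zeta=e^u$ we have $\xi=9+2u^2+O(u^4)$, and hence
\begin{equation}\label{fourth}
\MM(e^u)=\Re F(e^u)+O(|u|^4)\qquad(u\to0).
\end{equation}
Both $\MM$ and $\Re F$ change by $-\frac12\log|\zeta|$ under $\zeta\mapsto1/\zeta$. From now on $q_n$ denotes either $p_n$ or $\tilde p_n$. Theorem 2 applies to both.

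\begin{Lemma}
{\rm(i)} On compact subsets of $\mathbb C\setminus\{0\}$,
\[
\log|q_n(\zeta)|\le n^2\MM(\zeta)+O(n\log n).
\]
{\rm(ii)} Locally uniformly on $\VV$ and on $\VV^{-1}\setminus\{\infty\}$,
\[
n^{-2}\log|q_n(\zeta)|\to\Re F(\zeta).
\]
\end{Lemma}

{\bf Proof.} (i) By symmetry it is enough to treat $p_n$. We write
\[
h_\xi(w,w')=(1-4ww')\big(1-(\xi-1)\,b(w,w')\big),
\]
\[
b(w,w')=\frac{ww'(1-w-w')}{1-4ww'}=\frac{ww'}2+\frac{ww'(1-2w)(1-2w')}{2(1-4ww')}.
\]
For $|w|,|w'|<\frac12$, the last expression is a sum of products $b_l(w)b_l(w')$ of real polynomials. By the Cauchy--Schwarz inequality,
\[
|b(w,w')|^2\le b(w,\bar w)\,b(w',\bar w').
\]
Put $r=1+|\xi-1|+1/n$. Let $\Omega$ be the component containing $0$ of the set
\[
\{w:\ |w|<\tfrac12,\ (r-1)\,b(w,\bar w)<1\}.
\]
On $\Omega\times\Omega$ we have $h_r\ne0$, so $R_r$ is univalent on $\Omega$.

At a boundary point of $\Omega$, either $h_r(w,\bar w)=0$ or $w=\frac12$. In both cases $R_r(w)$ is real. So $R_r(\Omega)$ contains the upper and lower half-planes. Moreover, $\Omega$ contains the real interval $(w_-,w_+)$, where
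\[
w_-=-\frac1{\sqrt r+1},\qquad w_+=\min\Big(\frac12,\ \frac1{\sqrt r-1}\Big).
\]
Hence $R_r(\Omega)$ contains the complement of the segment $[R_r(w_-),R_r(w_+)]$. A direct calculation shows that this segment has length $4\Gamma(r)^{1/2}$.

Composing the Joukowski map onto this complement with $R_r^{-1}$, we obtain a holomorphic map $\psi$ from the unit disc into $\Omega$, with $\psi(0)=0$ and $\psi'(0)=\Gamma(r)^{-1/2}$. By the Schwarz lemma, $|\psi(\omega)|\le|\omega|/2$. For $|\omega|,|\omega'|\le1-1/n$ it follows that
\[
|h_\xi(\psi(\omega),\psi(\omega'))|\ge\frac1n\Big(1-\frac{|\xi-1|}{r-1}\Big)\ge\frac c{n^2}.
\]
Lemma 3, applied to $\psi((1-1/n)\omega)$, gives $|\DD_n|\le e^{Cn\log n}\,\Gamma(1+|\xi-1|)^{n^2/4}$.

By Lemma 2, $|p_n|\le 2^{Cn}|\zeta/2|^{e_n}|\DD_n|/|u_n|$. At distance at least $1/n$ from the cusps we have $|u_n|\ge e^{-Cn\log n}$, and (i) follows there. In the remaining small discs it follows from the maximum principle, since $\MM$ is locally Lipschitz.

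(ii) Let $\zeta\in\UU\cup\UU^{-1}$, $\zeta\ne0,\infty$. By (\ref{mono}), the root $x_1(\rho)$ is holomorphic for $|\rho|<|\rho_2|$. It omits the values $0$ and $\infty$, and $|z|^{1/2}<|\rho_2|$ by (\ref{crit}). So $\psi(\omega)=w(x_1(\sqrt z\,\omega))$ is holomorphic in the unit disc. By (\ref{fold}),
\[
R_\xi(\psi(\omega))={\rm const}-\frac{\omega+1/\omega}{\sqrt z\,(1-z)}.
\]
The right-hand side is univalent in the unit disc, so $h_\xi(\psi(\omega),\psi(\omega'))\ne0$. Also $|\psi'(0)|^{-2}=|\xi^3/(\xi-1)^2|$.

Apply Lemmas 2 and 3 to $\psi(\varrho\omega)$, with $\varrho<1$ arbitrarily close to $1$. We find that
\[
n^{-2}\log|q_n|\le\Re F+o(1)
\]
locally uniformly on $\UU\setminus\{0\}$. By the maximum principle this also holds near $0$.

By Theorem 2, the function $\Re F-n^{-2}\log|q_n|$ is harmonic on the connected set $\VV$. It is bounded below by $-o(1)$, locally uniformly. At $\zeta=0$ it tends to $0$, by Proposition 1. By Harnack's inequality it tends to $0$ locally uniformly on $\VV$. The statement on $\VV^{-1}$ follows by interchanging $p_n$ and $\tilde p_n$.\qed

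By Theorem 2 and Proposition 1, $q_n>0$ on $[0,\infty)$. Put $f_n(u)=\log q_n(e^u)$ and $f(u)=F(e^u)$. We have $F'(0)=\frac78$ and
\[
f''(u)=\frac{7s^2+14s-2}{2(s+2)(2s+5)^2}>0,\qquad s=2\cosh u.
\]
In particular $f''(0)=\frac1{12}$. By symmetry, $f'(0)=\frac14$.

\begin{Lemma}
There is a $c>0$ such that the following holds for all large $n$ and all real $u\le1$.
\begin{description}
\item[(i)] $c\,n^2e^u\le f_n''(u)\le n^2e^u/c$, and $f_n'(1)>d_n/2$.
\item[(ii)] $|q_n(e^{u+i\theta})|\le q_n(e^u)\exp(-c\,n^2e^u\theta^2)$ for $|\theta|\le\pi$.
\item[(iii)] Let $\sigma^2=f_n''(u)$. If $n\to\infty$ and $u$ varies so that $\sigma\to\infty$, then for each real $\theta$
\[
f_n(u+i\theta/\sigma)-f_n(u)-if_n'(u)\,\theta/\sigma\to-\theta^2/2.
\]
\end{description}
\end{Lemma}

{\bf Proof.} We treat three ranges of $u$.

{\it The range $u\le u_0$, where $-u_0$ is large.} By Lemma 5(ii), near $\zeta=0$
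\[
\log\frac{q_n(\zeta)}{q_n(0)}=n^2\sum_{l\ge1}a_{n,l}\zeta^l,\qquad a_{n,l}\in\mathbb R,\quad a_{n,1}\to\frac78,\quad|a_{n,l}|\le C^l.
\]
This gives the bounds on $f_n''$. It gives (ii) because $1-\cos l\theta\le l^2(1-\cos\theta)$. It gives (iii) because $f_n'''(u+i\theta)=O(n^2e^u)=O(\sigma^2)$.

{\it A neighbourhood of $u=0$.} Fix a small $\epsilon>0$. The constants $C,c$ in this step do not depend on $\epsilon$, and $n$ is large in terms of $\epsilon$. Let $v_i$ be the zeros of $q_n(e^u)$ in $|u|<\epsilon$. They are symmetric about the real axis, and by Theorem 2
\begin{equation}\label{vi}
|v_i|\ge cn^{-1/3},\qquad|\Im v_i|\ge c|v_i|.
\end{equation}
Stirling's formula gives $\log A_n=\frac{n^2}2\log\frac{27}{16}+O(n\log n)$. So Proposition 1, Lemma 5(i) and (\ref{fourth}) yield, for small $|u|$,
\begin{equation}\label{anchor}
\begin{split}
f_n(0)&=n^2f(0)+O(n\log n),\\
\log|q_n(e^u)|&\le n^2\Re f(u)+C(n^2|u|^4+n\log n).
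\end{split}
\end{equation}
By Jensen's formula, at most $C(n^2\varrho^4+n\log n)$ zeros lie in $|u|\le\varrho$. Summing over dyadic values of $\varrho$ between $cn^{-1/3}$ and $\epsilon$, we get
\begin{equation}\label{S}
S:=\sum_i|v_i|^{-2}\le C(\epsilon^2n^2+n^{5/3}\log n)\le C\epsilon^2n^2.
\end{equation}

Write $q_n(e^u)=e^{g_n(u)}\prod_i(1-u/v_i)$, with $g_n$ holomorphic in $|u|<\epsilon$ and real on the real axis. The function $e^{g_n}$ is entire. On $|u|=2\epsilon$ we have $|1-u/v_i|\ge1$. By (\ref{anchor}) and the maximum principle,
\[
\Re(g_n-n^2f)\le C\epsilon^4n^2\qquad(|u|<\epsilon),
\]
while $g_n(0)-n^2f(0)=O(n\log n)$. The Borel--Carath\'eodory inequality and Cauchy's estimates now give
\[
|g_n''-n^2f''|\le C\epsilon^2n^2,\qquad|g_n'''|\le Cn^2\qquad(|u|\le\epsilon/4).
\]

Let $u,\theta$ be real, with $|u|,|\theta|\le\epsilon/8$. By (\ref{vi}), $|u-v_i|\ge c|v_i|$. Hence, by (\ref{S}),
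\begin{equation}\label{var}
f_n''(u)=g_n''(u)-\sum_i(u-v_i)^{-2}=n^2\big(f''(u)+O(\epsilon^2)\big).
\end{equation}
Since $\sum_i(u-v_i)^{-1}$ is real, the inequality $\log x\le x-1$ gives
\[
\sum_i\log\Big|1+\frac{i\theta}{u-v_i}\Big|\le\frac{\theta^2}2\sum_i|u-v_i|^{-2}\le C\epsilon^2n^2\theta^2.
\]
For small $\epsilon$ we also have $\Re\big(g_n(u+i\theta)-g_n(u)\big)\le-n^2\theta^2/30$. We fix $\epsilon$ so small that these estimates give the bounds on $f_n''$, and give (ii) for $|\theta|\le\epsilon/8$.

Within distance $O(1/n)$ of $u$ we have $|f_n'''|\le Cn^2+Cn^{1/3}S=o(n^3)$. This proves (iii) in the present range.

{\it The remaining range $u_0\le u\le1$, $|u|\ge\epsilon/8$.} By Lemma 5(ii), $n^{-2}f_n\to f$ uniformly in a complex neighbourhood of this compact set. This gives the bounds on $f_n''$, statement (iii), and (ii) for $|\theta|\le\theta_0$ with some $\theta_0\in(0,\epsilon/8]$. It also gives $n^{-2}f_n'(1)\to f'(1)>\frac14$, so that $f_n'(1)>d_n/2$ for large $n$.

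It remains to prove (ii) for $u_0\le u\le1$ and $\theta_0\le|\theta|\le\pi$. On $[u_0,1]$ the functions $n^{-2}f_n$ have bounded second derivatives and converge to $f$ away from $0$. So they converge uniformly. Now (ii) follows from Lemma 5(i) and (\ref{strict}).\qed

{\bf Proof of Theorem 1.} Write $q_n=\sum_jb_j\zeta^j$. As $q_n$ may be either $p_n$ or $\tilde p_n$, it is enough to prove both inequalities for $j\le d_n/2$. If they failed for infinitely many $n$, they would fail along a sequence on which $j$ is constant or $j\to\infty$.

Suppose that $j$ is constant. By Lemma 5(ii), $q_n(\zeta/n^2)/q_n(0)\to e^{7\zeta/8}$ locally uniformly. Hence
\[
b_j\sim\frac{q_n(0)}{j!}\Big(\frac{7n^2}8\Big)^j.
\]
So $b_j>0$ for large $n$, and $b_j^2/(b_{j-1}b_{j+1})\to(j+1)/j>1$ when $j\ge1$.

Suppose that $j\to\infty$. By Lemma 6(i) there is a unique $u\le1$ with $f_n'(u)=j$. Moreover, $\sigma^2=f_n''(u)$ is comparable to $n^2e^u$ and to $j$, so $\sigma\to\infty$. Put
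\[
\hat b_l=\frac{b_le^{lu}}{q_n(e^u)},\qquad \varphi(\theta)=e^{-ij\theta}\,\frac{q_n(e^{u+i\theta})}{q_n(e^u)}.
\]
By Lemma 6(iii), $\varphi(\theta/\sigma)\to e^{-\theta^2/2}$. By Lemma 6(ii), $|\varphi(\theta/\sigma)|\le e^{-c\theta^2}$ for $|\theta|\le\pi\sigma$. Dominated convergence gives
\[
\hat b_j=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\theta)\,d\theta\sim\frac1{\sqrt{2\pi}\,\sigma},
\]
\[
2\hat b_j-\hat b_{j-1}-\hat b_{j+1}=\frac1{2\pi}\int_{-\pi}^\pi(2-2\cos\theta)\,\varphi(\theta)\,d\theta\sim\frac1{\sqrt{2\pi}\,\sigma^3}.
\]
For large $n$ we thus have $0<\frac12(\hat b_{j-1}+\hat b_{j+1})<\hat b_j$. Hence $b_j>0$ and
\[
\hat b_{j-1}\hat b_{j+1}\le\tfrac14(\hat b_{j-1}+\hat b_{j+1})^2<\hat b_j^2,
\]
which is equivalent to $b_{j-1}b_{j+1}<b_j^2$.\qed

\begin{Corollary}
Suppose that $\min(j,d_n-j)\to\infty$. Let $r>0$ be the solution of $rp_n'(r)=jp_n(r)$, and put $\sigma^2=(r\,d/dr)^2\log p_n(r)$. Then
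\[
c_{n,j}\sim\frac{p_n(r)}{\sqrt{2\pi}\,\sigma\,r^j}.
\]
The probability distribution $c_{n,j}/p_n(1)$ is asymptotically normal, with variance asymptotic to $n^2/12$.
\end{Corollary}

The first statement was obtained in the proof above. The second follows from Lemma 6(iii) at $u=0$, and from (\ref{var}) with $\epsilon$ arbitrarily small.

\begin{description}
\item[Remarks 1.] The last step of the proof is Hayman's saddle point method \cite{Ha}. The difficulty lies at the cusp $\zeta=1$, which is the saddle point for the central coefficients. There Theorem 2(i) gives no zero-free disc. The estimate (\ref{S}) needs a zero-free radius well above $n^{-1/2}$, and Theorem 2(ii) provides it.
\item[2.] The closest earlier result to Theorem 2 that we know is that of Chen and Lin \cite{CL}. They exclude unitary monodromy for certain equations of this type on rectangular tori, that is, for real $t$. Our argument needs complex neighbourhoods that do not shrink with $n$.
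\item[3.] The growth rate $F$ is the one predicted by Rosengren \cite{R1}. Lemma 5(ii) serves here only as a tool.
\end{description}

\section{Example}

For $n=1$, the alternant in the proof of Lemma 1 gives
\[
\pm T(x_1,x_2,x_3,x_4)=e_4-ze_3+z^2(e_2-e_1+1),
\]
where $e_i$ are the elementary symmetric polynomials in $x_1,\dots,x_4$. Hence
\[
T(1,1,z,\eta)=\pm z^2(1-z)(1+\eta)=\pm z^2(1-z)\,\frac{3\zeta+1}{2\zeta+1},
\]
and $p_1=1+3\zeta$. The next polynomials are \cite{R1}
\begin{align*}
p_2&=1+7\zeta+15\zeta^2+5\zeta^3,\\
2p_3&=2+27\zeta+147\zeta^2+398\zeta^3+504\zeta^4+231\zeta^5+35\zeta^6,\\
2p_4&=2+42\zeta+387\zeta^2+2036\zeta^3+6636\zeta^4+13464\zeta^5+16310\zeta^6\\
&\quad+11052\zeta^7+4122\zeta^8+798\zeta^9+63\zeta^{10}.
\end{align*}
Their coefficients are positive and strictly log-concave. We expect Theorem 1 to hold with $n_0=1$.

\end{document}
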